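# Failure of Propagation of Chaos for First-Order Mean-Field Systems with Non-Attractive Sub-Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-order mean-field systems in $\mathbb R^d$, $d\ge3$, with a divergence-free, non-attractive kernel of singularity $|x|^{-\alpha}$, $\alpha<d-1$. In this whole range the limit equation is globally well posed, and the mean-field limit holds for well-prepared data. We prove that propagation of chaos nevertheless fails for every $\alpha>d/2$. We construct a kernel in this class with globally well-posed particle dynamics for which, along a subsequence and with probability bounded below, all $N$ i.i.d. particles leave every bounded set in a time tending to zero. Bresch, Duerinckx and Jabin proved propagation of chaos for $\alpha<d/2$, so $d/2$ is the critical exponent for the classes of kernels considered by Hauray and by Höfer and Schubert.

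## 1 Introduction

We study $N$ particles in $\mathbb R^d$ that move according to
$$\dot X_i=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad X_i(0)=X_i^0,\tag{1.1}$$
and compare their empirical measure $\rho_N$ with the solution of
$$\partial_t\rho+\operatorname{div}((K*\rho)\rho)=0,\qquad\rho(0)=\rho^0.\tag{1.2}$$
Propagation of chaos means that $\rho_N(t)\rightharpoonup\rho(t)$ in probability when the $X_i^0$ are i.i.d. with law $\rho^0$. We are interested in kernels with
$$|K(x)|+|x||\nabla K(x)|\le C_K|x|^{-\alpha},\qquad\operatorname{div}K=0,\tag{$C_\alpha$}$$
$$(K(x)-K(-x))\cdot x\ge0.\tag{NA}$$
If $0<\alpha<d-1$ and $\rho^0$ is bounded, then $K*\rho$ is bounded and Lipschitz, and (1.2) is globally well posed.

The case of Lipschitz kernels is classical [Dob79]. Under $(C_\alpha)$, Hauray [Hau09] proved the mean-field limit for all $\alpha<d-1$ and sufficiently separated initial positions. His result covers i.i.d. data when $\alpha<\frac{d-2}2$. Höfer and Schubert [HS25] used (NA) to control close pairs of particles and reached $\alpha<\min\{\frac{2d-3}3,\frac{d-1}2\}$. Stronger singularities can be treated for kernels with an energy structure [Ser20], and for nearly odd kernels with well-prepared data [NS26].

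The best result for general divergence-free kernels is due to Bresch, Duerinckx and Jabin [BDJ24, Theorem 1.3]. It gives propagation of chaos, for regular solutions of (1.2), when $K$ is locally square integrable and bounded at infinity. Under $(C_\alpha)$ this means $\alpha<d/2$. The range $d/2\le\alpha<d-1$ remained open, and it was not clear whether $d/2$ is only a limitation of the method. For second-order systems, square integrability has in fact been overcome [DJ26].

We show that propagation of chaos is false for every $\alpha\in(d/2,d-1)$, even under (NA).

The closest pairs in an i.i.d. sample have size $N^{-2/d}$. The even part of $K$ can propel such a pair at speed $N^{2\alpha/d-1}$, which is large exactly when $\alpha>d/2$. We encode a program in $K$ that is executed by a bounded number of these pairs. One of them contracts to a very high negative power of $N$. It then visits every other particle and carries it away.

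There are three obstacles.

- By (NA), a pair cannot contract on its own. It has to find a second pair and use the strain that this pair creates.
- The flow preserves volume. The randomness in the state of the contracting pair must therefore first be transferred to auxiliary pairs.
- The kernel may not depend on $N$. The program must therefore tolerate the parts of $K$ that were designed for smaller $N$.

Designing a nonlinearity to execute a program is an idea familiar from Tao's work [Tao16]. The transfer of randomness is modelled on the thermodynamics of Maxwell's demon [Ben82], and we amplify weak signals by Smale's horseshoe [Sma67].

### 1.1 Notation

- For $x\in\mathbb R^d$ we write $x'=(x_2,\dots,x_d)$ and $x_\perp=(x_3,\dots,x_d)$. Cross products involve only the first three coordinates. For smooth $f$, the field $\nabla f\times x$ is divergence-free and orthogonal to $x$.
- $\mathcal K$ is the space of divergence-free $K\in C_c^\infty(\mathbb R^d\setminus\{0\};\mathbb R^d)$ that satisfy (NA) with equality.
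- We set $\|K\|_\alpha=\sup|x|^\alpha(|K|+|x||\nabla K|)$ and write $K^{\rm odd}$ for the odd part of $K$.
- An exponent $C$ depends only on $d$ and $\alpha$. Constants in $\lesssim$ and $O(\cdot)$ may depend on all fixed data, but not on $N$. Throughout, $N$ is large.

### 1.2 Statement of the main results

In both theorems, $d\ge3$, $d/2<\alpha<d-1$, and the $X_i^0$ are i.i.d. with an arbitrary bounded, compactly supported probability density $\rho^0$. The first result says that a small perturbation of any kernel in $\mathcal K$ can expel all particles.

**Theorem 1.1.** *There exist $\kappa,c_0>0$, depending only on $d,\alpha,\rho^0$, with the following property. For every $K^\flat\in\mathcal K$ there are $K_N^\sharp\in\mathcal K$ with*
$$\|K_N^\sharp\|_\alpha+\|(K_N^\sharp)^{\rm odd}\|_{L^2}\to0,\qquad K_N^\sharp(x)=0\ \text{ for }N^{-1/d}\le|x|\le N^\kappa,\tag{1.3}$$
*such that, for all large $N$, the solution of (1.1) with $K=K^\flat+K_N^\sharp$ satisfies*
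$$\mathbb P\big(|X_i(t)|\ge N\text{ for all }i\text{ and all }t\in[N^{-\kappa},N]\big)\ge2c_0.$$

The second result concerns a single kernel, independent of $N$.

**Theorem 1.2.** *There is $K\in C^\infty(\mathbb R^d\setminus\{0\};\mathbb R^d)$ satisfying $(C_\alpha)$ and (NA), with $K^{\rm odd}\in L^2$ and $C_K$ as small as desired, such that the following hold.*

1. *For every $N$ and all distinct initial positions, (1.1) has a unique global solution without collisions.*
2. *Along a sequence $N\to\infty$,*
$$\mathbb P\big(|X_i(t)|\ge N\text{ for all }i\text{ and all }t\in[N^{-\kappa},N]\big)\ge c_0.$$

*In particular, propagation of chaos fails at every time $t>0$. The laws of $X_1(t)$ are not even tight.*

**Remark 1.3.**

(i) Suppose that $(C_\alpha)$ holds with $0<\alpha<d/2$ and that $\sqrt{\rho^0}\in C_c^\infty$. Then $\sqrt\rho$ remains Lipschitz and compactly supported, so [BDJ24, Theorem 1.3] applies. It states that the marginals of every weak duality solution of the Liouville equation converge to tensor powers of $\rho(t)$. Thus $d/2$ is the critical exponent for $(C_\alpha)$ when $d\ge3$, with or without (NA). In three dimensions it equals $3/2$.

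(ii) Taking $\alpha$ close to $d/2$ gives counterexamples in $L^p_{\rm loc}$ for every $p<2$. Square integrability of the even part, as assumed in [BDJ24], is therefore optimal on the Lebesgue scale.

(iii) Our kernels are lacunary, and only their first derivatives obey a scale-invariant bound. We make no claim about homogeneous kernels or about the endpoint $\alpha=d/2$.

Section 2 contains the construction. The theorems are deduced in Section 3.

## 2 Construction of the kernel

### 2.1 Elementary tools

We measure time in units of a small number $\tau$ and put $v=\tau K/N$. Then (1.1) becomes
$$\dot X_i=\sum_{j\ne i}v(X_i-X_j).$$

A *pair* consists of two particles $c\pm z/2$. Let $F,V$ be smooth, divergence-free fields with $F(z)\cdot z=0$, supported in a compact set that is disjoint from its reflection. Then
$$v(\pm z)=V(z)\pm\tfrac12F(z)\tag{2.1}$$
defines an element of $\mathcal K$. It contributes $V(z)$ to $\dot c$ and $F(z)$ to $\dot z$. We call $V$ a *motor* and $F$ an *internal field*.

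**Lemma 2.1.** *Let $I$ be an open interval and $Q\subset\mathbb R^{d-1}$ an open box, with all side lengths in $[1/M,M]$, $M\ge2$. Let $Y$ be smooth and divergence-free on the closure of $I\times2Q$, and zero near the ends of $I$. There is a divergence-free $\tilde Y\in C_c^\infty(I\times2Q)$ with $\tilde Y=Y$ on $I\times Q$ and $\|\tilde Y\|_{C^2}\le M^C\|Y\|_{C^3}$.*

**Proof.** A linear change of variables reduces to unit side lengths. Let $\chi\in C_c^\infty(2Q)$ equal one near $\overline Q$. Then $\operatorname{div}(\chi Y)$ has mean zero and compact support in the connected Lipschitz domain $I\times(2Q\setminus\overline Q)$. Subtract from $\chi Y$ the image of this function under the Bogovskiĭ operator. This operator is a right inverse of the divergence, preserves $C_c^\infty$, and is bounded from $W_0^{2,2d}$ to $W_0^{3,2d}$ [Gal11, Section III.3]. ∎

In curvilinear coordinates we apply the lemma to the field multiplied by the density of Lebesgue measure.

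**Lemma 2.2.** *There is an absolute constant $C_0\ge1$ such that, for every integer $n\ge12$, there is $\psi\in C_c^\infty((0,1)\times(-10,10)^2)$ with $\|\psi\|_{C^3}\le n^{C_0}$ and the following property. For each $q_i\in\frac3n\mathbb Z$ with $|q_i|\le1-\frac1n$, the time-one map of $\dot q=\partial_p\psi$, $\dot p=-\partial_q\psi$ is*
$$(q,p)\mapsto\big(n(q-q_i),\,q_i+p/n\big)\qquad\text{for }|q-q_i|\le1/n,\ |p|\le1.$$

**Proof.** Move the strips one at a time. Slide the $i$-th strip up by $4$ and centre it at $(0,4)$. Deform it into a horizontal strip by diagonal area-preserving maps. Slide it to height $4+q_i$, and then to the right by $4$. At the end, translate $[3,5]^2$ back to $[-1,1]^2$.

Each of these $O(n)$ motions has a quadratic Hamiltonian, and the moving strip stays at distance at least $1/n$ from the others. Cut off each Hamiltonian at distance $1/(2n)$ from the moving set and concatenate. ∎

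### 2.2 Dispersal by a single pair

We first show that one very tight, suitably oriented pair can disperse all other particles, in the presence of a large background interaction. Some parameters of the kernel are random. They will be fixed by Fubini's theorem in Section 3.

**Proposition 2.3.** *There are $A_1,A_2>0$, depending only on $d,\alpha$, such that the following holds with $P=N^{10}$, $w=P^{A_1}$ and $r_*=P^{-A_2}$. There exist*

- *an even $v^{\rm tr}\in\mathcal K$ with $\|v^{\rm tr}\|_\alpha\le P^{-2}$, supported in $\{10r_*<|y|<P^{-2},\ |y'|_\infty\le|y_1|/2\}$;*
- *a random smooth function $H(\zeta_2,\zeta_3)$, equal to $w\zeta_3$ for $-1\le\zeta_2\le0$, $|\zeta_3|\le w^{-2}$;*
- *a random divergence-free $V\in C_c^\infty(B_{1/4}(e_1)\cap\{\zeta_2>0\})$,*

*with $\|H\|_{C^2}+\|V\|_{C^1}\le P^{-2}r_*^{-1}$ and with the following property.*

*Suppose that $v(\pm r_*\zeta)=V(\zeta)\pm\frac{r_*}2\nabla H\times\zeta$ on $B_{1/4}(e_1)$. Suppose that $v=v^{\rm tr}+v^0$ outside $B_{10r_*}$, where*
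$$\operatorname{supp}v^0\subset B_P,\qquad|v^0|+|\nabla v^0|+|y||\nabla^2v^0|\le P/N.\tag{2.2}$$
*Fix initial data consisting of $N-2$ particles in $B_P$ and a pair with*
$$c=0,\qquad z=r_*\zeta,\qquad|\zeta_1-1|\le\tfrac1{100d},\qquad\zeta_2=0,\qquad|\zeta_\perp|\le w^{-2}.$$
*Assume that the projections $x'$ of the $N-2$ particles and of $c$ have mutual distances at least $1/P$. Then, with probability at least $1-1/N$, all $N$ particles lie outside $B_P$ for $t\in[1,P^2]$.*

**Proof.** The pair flies out and back along each line of a fine grid of lines parallel to $e_1$. When it meets a particle, it locks on and drags the particle along the line.

**Step 1:** *Parameters.* Fix $\bar\alpha\in(d/2,\alpha)$ and set
$$s=P^{-A},\qquad U=s^{-\bar\alpha},\qquad b=P^5/U,\qquad B=P^7.$$
Here $A$ is so large that
$$s,\quad s^{\alpha-\bar\alpha},\quad(Us)^{-1},\quad U^{-2}s^{-d}\ \le\ P^{-100d}.\tag{2.3}$$
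A quantity is *negligible* if it is $O(s^{-C}w^{-1/2})$ with $C$ independent of $A_1,A_2$. We take $A_1$ so large that all negligible quantities below are at most $s^{10d}$. The functions $H,V$ will have norms at most $w^C$. We choose $A_2$ last, so that the asserted bound holds and $r_*\le1/w$.

Tile $\mathbb R^{d-1}$ by cubes of side $s$, with a uniformly distributed shift. The lines to be visited are those through the centres of the $O((P/s)^{d-1})$ cubes that meet $B_{2P}$. Give these lines independent uniform labels $L_j\in\{P^2,2P^2,\dots,P^3\}$. Call a line *occupied* if its cube contains the projection of one of the $N-2$ particles. No cube contains two.

Outside an event of probability $O(N^2/P)$, the occupied lines have distinct labels, and each projection has distance at least $2s/P$ from the centre and the boundary of its cube. We assume this from now on.

**Step 2:** *The trap.* Fix an even smooth $g_0$, supported in $3<|t|<18$, with $|g_0|\le3$ and $\int_0^\infty g_0=0$. We require that $\{\frac12\le g_0\le\frac32\}$ consist of four intervals, on which $g_0'$ equals $1,-1,1,-1$ in turn. Put $g(t)=Bg_0(t/s)$.

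Let $f$ be an even cutoff, supported in $s<|t|<20s$ and equal to one for $2s\le|t|\le19s$. Let $\chi(y')$ be an even cutoff, supported in $|y'|_\infty<s/2$ and equal to one on the *core* $|y'|_\infty\le s/2-s/P$. Define
$$\psi=Uy_2f(y_1)\chi(y'),\qquad\phi=\chi(y')\int_0^{y_1}g,\qquad v^{\rm tr}=(\partial_2\psi-\partial_3\phi)e_1-\partial_1\psi\,e_2+\partial_1\phi\,e_3.$$
This field is even and divergence-free, and $\|v^{\rm tr}\|_\alpha\lesssim P^2Us^\alpha\ll P^{-2}$. On the core,
$$v^{\rm tr}=Uf(y_1)e_1-Uy_2f'(y_1)e_2+g(y_1)e_3.\tag{2.4}$$

**Step 3:** *The internal field and the motor.* The field $\nabla H\times\zeta$ preserves $|\zeta|$ and $H$, and its $(\zeta_2,\zeta_3)$-components are $\zeta_1(\partial_3H,-\partial_2H)$.

Put $h_*=P^{10}/(Us)$ and $h_j=BL_j/(8Us)\le h_*/8$. To each line assign a cell in the $(\zeta_2,\zeta_3)$-plane of width $20bP^4$ and height $10h_*$. The total area is $O(P^{d+18}U^{-2}s^{-d})$. By (2.3), the cells can be arranged in rows inside $\{\zeta_2>0\}$, within distance $P^{-10}$ of the origin. This uses $\bar\alpha>d/2$.

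We draw a simple smooth curve, of length at most $s^{-C}$ and reach at least $w^{-1/2}/4$. It arrives along the negative $\zeta_2$-axis, contains an initial horizontal *transfer segment* of length $bP^4$, and then visits the cells from left to right, returning between the rows. Let $(\theta,p)$ be coordinates centred in the $j$-th cell. There the curve does the following.

1. It runs through a horizontal transfer segment of length $bP^4$.
2. It runs to the right along the *outward segment* $\{|\theta|\le3bP^4,\ p=0\}$.
3. It turns and runs to the left along the *return segment* $\{|\theta|\le3bP^4,\ p=-w^{-1/2}\}$.
4. It descends, passes below these segments at $p=-3h_*$, and leaves the cell on the right.

After the last cell it ends with a horizontal segment $\frac1{100}\le\zeta_2\le\frac1{10}$, $\zeta_3=p_\infty$.

Let $H$ be $w$ times the signed distance to the curve, positive on its left, wherever this has modulus at most $bB/2$. Along return segments use the same formula up to modulus $5bB$. Along the $j$-th outward segment set $H=H_j(p)$ up to modulus $5bB$. Here $H_j$ is smooth and nondecreasing and, with $p_0=3bB/(4w)$,
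$$H_j(p)=wp\ \ (p\le p_0),\qquad H_j'(p)=w\ \ (p\ge p_0+h_j),\qquad H_j(p_0+h_j)\le\tfrac54bB.$$
We call $p_0\le p\le p_0+h_j$ the *band*.

Within distance $\frac1{100}$ above and below the final segment, put $H=a(\zeta_2)(\zeta_3-p_\infty)$. The function $a$ decreases from $w$ to $P^{-3}$ and is constant for $\zeta_2\ge\frac1{50}$. These prescriptions agree on overlaps, and a partition of unity extends them with $\|H\|_{C^4}\le w^C$.

Let $\gamma$ be odd, with $0\le\gamma'\le1/b$, equal to $\theta/b$ for $|\theta|\le bP^4$, and constant for $\theta\ge2bP^4$. For $|\theta|\le3bP^4$, $|p|\le h_*$ define
$$V=(\zeta_1\partial_pH+Ub)\gamma'(\theta)e_1-H\gamma'(\theta)e_3.\tag{2.5}$$
Around a transfer segment, in coordinates centred on it, define
$$V=w\zeta_1\Gamma'(\theta)-wp\,(\Gamma_1'+\zeta_1\Gamma_2'')e_3,$$
where $\Gamma$ is a path that is constant near its ends. The first path leads straight from $0$ to $-(\max\gamma)e_1$. Each later path stays in the hyperplane $x_1=-\max\gamma$ and leads to the next line.

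Both formulas are divergence-free. We impose them for $|\zeta_1-1|,|\zeta_4|,\dots,|\zeta_d|\le\frac1{50d}$ and extend by Lemma 2.1. The extensions meet the curve only along the intended segments.

**Step 4:** *Bootstrap.* On an occupied line, let $y$ be the position of $c$ relative to the particle and put $\mathcal E=H/b-g(y_1)$. At other times put $\mathcal E=H/b$. Call the pair *slow* while $\zeta$ is in a band, and *fast* otherwise. Until the last cell is left, we argue by continuity under the following assumptions.

- The total slow time is at most $P^{7/2}/U$.
- $|\mathcal E|\le P^6$.
- The projections of the particles stay within $s/(4P)$ of their initial values, and $c'$ stays within $s/(4P)$ of its prescribed path.
- $|\zeta_1-\zeta_1(0)|+\sum_{i\ge4}|\zeta_i|\le P^{-9}$.

A fast pair advances along the curve at speed comparable to $w$, whereas the other particles contribute at most $s^{-C}$ to $\dot\zeta$. So the total fast time is negligible. During that time the other particles move negligibly, and $c$ follows the increments of $\gamma e_1$ or $\Gamma$ up to a negligible error.

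For a slow pair, $H/b\in[\frac34B,\frac54B]$. Hence the line is occupied, $g(y_1)\in[\frac12B,\frac32B]$, $g'(y_1)=\pm B/s$, and $f=1$ near $y_1$. The pair pushes the particle with velocity $2v^{\rm tr}$. By (2.4) and (2.5), during slow motion:

- the particle has first velocity component $2U+O(P)$;
- $c_1-\gamma(\theta)$ changes at rate $2U+O(P/b)$;
- all lateral velocities are $O(B)$;
- the other particles contribute $O(B/s)$ to $\dot\zeta_3$ and $O(P)$ to the remaining components of $\dot\zeta$.

The lateral errors are therefore $O(P^{11}/U)\ll s/P$. The changes of $|\zeta|,\zeta_4,\dots,\zeta_d$ are $O(P^{11}/(Us))$. This improves the last two assumptions.

Moreover, all accumulated displacements along $e_1$ are $O(P^{7/2})\ll P^4$. After the first transfer, the pair thus interacts with other particles only on outward and return segments, at points where $\gamma'=1/b$. There $|H|\le4bB$. Elsewhere $H$ is conserved and $|H|\le bP^6$. So $\zeta$ stays in the region where $H$ was prescribed.

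**Step 5:** *Control of $\mathcal E$.* Initially $\mathcal E$ is negligible, and the first transfer changes it by $O(P^5)$. On an occupied line, whenever the pair interacts,
$$\dot p=\zeta_1g'(y_1)+O(P),\qquad\dot y_1=\zeta_1\partial_pH/b+U(1-f(y_1))+O(P).$$
Since $g'(1-f)=0$, the leading terms cancel and
$$|\dot{\mathcal E}|\lesssim P|\partial_pH|/b+PB/s.$$
The equation for $\theta$ gives $\int|\partial_pH|\,dt\lesssim bP^4$ on both segments. Each occupied line therefore changes $\mathcal E$ by $O(P^5)$, and all of them together by $O(NP^5)\ll P^6$.

For the far more numerous empty lines we need a cancellation. On such a line the pair is always fast and meets no trap. Put $u=\sum_iv^0(\cdot-X_i)$, summing over the other particles. On both segments, up to negligible errors,
$$\frac{dH}{d\theta}=\frac{\zeta\cdot\nabla u_3(c)}{\zeta_1}.$$
At equal values of $\theta$ on the two segments, the values of $c$, $\zeta$ and the $X_i$ differ negligibly. Also $|\nabla^2u|\lesssim P/s$ near the line. The segments have opposite orientations, so the net change of $H/b$ is negligible. The same holds for the sum over all empty lines. This improves the bound on $\mathcal E$.

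**Step 6:** *Conclusion.* On the outward segment of an occupied line, $y_1$ crosses the whole support of $g$, and $H/b=g(y_1)+O(P^6)$. On each of the four intervals from Step 2,
$$\dot p=\pm\zeta_1(0)\frac Bs\big(1+O(P^{-9})\big).$$
Between these intervals the pair is fast and $y_1$ increases. So $p$ crosses the band exactly four times, and the particle is displaced along $e_1$ by
$$4\cdot2U\cdot\frac{h_js}{\zeta_1(0)B}\big(1+O(P^{-9})\big)=\frac{L_j}{\zeta_1(0)}+O(1).$$
The total slow time is $O(NP^3/U)\ll P^{7/2}/U$, which closes the bootstrap.

The last cell is left before time $1$. Since the labels are distinct, the $N-2$ particles then have distance at least $P^2/2$ from the origin and from each other. The pair has $c_1\le-P^4/2$. All interactions except that within the pair have ceased. Its motor is off and $H$ is conserved, so $\zeta$ follows the final segment with $|\zeta_3-p_\infty|\le bP^9$. This takes a time of order $P^3$. ∎

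### 2.3 Main construction

We now produce the pair needed in Proposition 2.3 from the closest pairs of a typical sample. Fix $K^\flat\in\mathcal K$ and set
$$\lambda=N^\kappa,\qquad\delta=\lambda^{-3},\qquad\tau=\lambda^{-4d},\qquad D=\lambda^2,$$
$$r=N^{-2/d},\qquad R=r/\delta,\qquad\ell=\lambda^2R,$$
$$\sigma=\tau\lambda^{-2d}/\delta,\qquad\varepsilon=\sigma\lambda^{-C_0-1},\qquad\Sigma=8\log(\sqrt2R/r_*)\le C\log N.$$

The constants are chosen in the following order. First, $\kappa$ is so small that each power $\lambda^C$ below is much smaller than both $N^{1/d}$ and $N^{2\alpha/d-1}$. Next we fix an integer $k$, the number of auxiliary pairs. Finally we fix $\Theta$, the length of the program. The exponents $C$ do not depend on these choices, and none of the choices depends on $K^\flat$.

For $\zeta=z/R$ near $e_1+e_2$ we use the coordinates
$$\theta=\frac{\zeta_2^2-1}{2\delta},\qquad J=\frac{|\zeta|^2-2}{2\delta},\qquad p=(p_3,\dots,p_d)=\frac{\zeta_\perp}\delta.$$
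We have $d\theta\,dJ\,dp=\delta^{-d}m\,d\zeta$ with $m=\zeta_1\zeta_2=1+O(\delta)$. Hence, if $Y$ is divergence-free in these coordinates and has no $J$-component, then $mY$ defines an internal field. The shear $\dot z=\sigma\delta z_2e_1$ becomes $m\sigma\partial_J$.

For $a=0,\dots,k$ define the following sets of separations $z$:
$$S_a=\{-1\le\theta\le0,\ |J-10a|\le1,\ |p|_\infty\le\tfrac1{10}\},$$
$$\mathcal B_a=\{-3<\theta<\Theta+10,\ |J-10a|<3,\ |p|_\infty<20\},$$
$$\mathcal F=\{|z|\le2R,\ |z_\perp|\le2\lambda\tau|z|\}.$$
Let $\Xi$ be the union of $B_r$ and the $\lambda\tau R$-neighbourhoods of $\mathcal F$ and of the sets $\pm\mathcal B_a$. Since $\lambda\tau\le\delta^d$, the volumes $|S_a|$ and $|\Xi|$ are comparable to $N^{-2}$, with constants independent of $K^\flat$.

The field $v$ will be the sum of four parts:

- a deterministic $v^{\rm far}$, which includes $\tau K^\flat/N$ and satisfies $\|v^{\rm far}\|_{C^2}\lesssim\tau/N$;
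- a deterministic even $v^{\rm sq}$, supported in $\ell\le|y|\lesssim\ell$, with $|v^{\rm sq}|\lesssim\Sigma\ell$;
- fields of the form (2.1) supported in $\mathcal F$ and the sets $\pm\mathcal B_a$;
- a field supported in $B_{r/4}$.

A configuration in $\operatorname{supp}\rho^0$ is *admissible* if it satisfies the following conditions.

**(A1)** For each $a$, exactly one difference $X_i^0-X_j^0$ lies in $S_a$. Apart from these and their negatives, no difference with $i\ne j$ lies in $\Xi$.

**(A2)** No particle has two others within distance $\lambda\ell$.

These conditions single out disjoint pairs $0,\dots,k$. We call the other particles the *cloud*.

**(A3)** The projections $c_a'$ of the centres have mutual distances at least $\sqrt\tau$.

**(A4)** For $t\in[0,3]$, no member of a pair comes within $\lambda\ell$ of the cloud.

Step 1 below shows that, given (A1)–(A3), condition (A4) does not involve the random parameters of $v$.

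**Proposition 2.4.** *There are $c_1>0$, independent of $K^\flat$, and a random $v\in\mathcal K$ of the above form with the following properties. The kernels $K_N^\sharp=Nv/\tau-K^\flat$ satisfy (1.3), uniformly in the random parameters. For each admissible configuration, with probability at least $c_1$, all particles lie outside $B_N$ for $t\in[\Theta+5,P^2]$.*

**Proof.**

**Step 1:** *Leaving the cloud.* On $\mathcal B_a$ take the internal field $m(\partial_{p_3}h\,\partial_\theta-\partial_\theta h\,\partial_{p_3})$. Here $h$ is $p_3$ times a product cutoff that equals one for $-2\le\theta\le\Theta+9$, $|J-10a|\le2$, $|p|_\infty\le15$. In that region the field is $m\partial_\theta$, so $\theta$ is a clock.

Put $M=10(k+1)$ and give pair $a$ the base point $\bar c_a=(M+a)De_1$. For $\theta\in(\frac12,\frac32)$ give it the motor $\gamma_a(\theta)e_1$, where $\gamma_a$ is a bump function of integral $(M+a)D$. We impose this for $|J-10a|\le\frac32$, $|p|_\infty\le1$ and extend by Lemma 2.1.

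Include in $v^{\rm far}$ an even divergence-free field, supported in $\pm B_{MD/2}(\bar c_0)$, that equals
$$\frac{\sigma\delta}{N-2k-2}\,y_2e_1\qquad\text{on }B_{MD/4}(\bar c_0).\tag{2.6}$$
It is obtained by cutting off a stream function.

As long as the pairs stay at distance $\lambda\ell$ from the cloud, the following holds on bounded time intervals, by continuity. Cloud particles follow the field generated by $v^{\rm far}$, which has $C^1$-norm $O(\tau)$, up to velocities $O(\Sigma\ell)$. Two of them at initial distance at least $\lambda\ell$ remain at distance at least $\lambda\ell/2$. Those that are initially closer form disjoint couples, by (A2). Since $v^{\rm sq}$ is even, the separation of such a couple obeys $|\dot z|\lesssim\tau|z|$. By (A1), it never enters $\pm\mathcal B_a$, $\mathcal F$ or $B_{r/2}$. Thus the cloud feels only $v^{\rm far}+v^{\rm sq}$.

The field $v^{\rm far}$ changes the coordinates $(\theta,J,p)$ of a pair at rate $O(\tau/\delta)$. The pairs do not meet while leaving, by (A3). At time $3$ they have $|p|_\infty\le\frac1{10}+o(1)$, and their *offsets* $\xi_a=c_a-\bar c_a$ are $O(1)$.

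From now until the end of Step 5 the pairs stay in $B_{MD/5}(\bar c_0)$. There the cloud acts on their separations exactly by the shear $m\sigma\partial_J$. Differences of offsets drift at rate $O(\tau|\xi_a-\xi_b|)$.

Let $\omega_a$ be independent and uniform on $[0,100)$. On $\mathcal B_a$ define
$$q=\frac{J-\sigma\theta}\varepsilon-\omega_a\pmod{100},\qquad q\in[-50,50).$$
We call $(q,p)$ the *register*. It is conserved by $m(\partial_\theta+\sigma\partial_J)$. The dynamics so far is independent of the $\omega_a$, so the values of $q$ at time $3$ are independent and uniform.

**Step 2:** *Three operations.* The program consists of a bounded number of operations. Each is performed by one pair in its own unit $\theta$-interval in $[10,\Theta-5]$, and these intervals are separated by gaps of length $3$. The clocks will differ by at most $1+o(1)$, so only one pair is active at a time. The fields below are repeated on all periods of $q$ that lie within $|J-10a|\le2$.

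**(R) Transforming the register.** Let $\psi(\theta,q,\tilde p_3,p_4,\dots,p_d)$ be supported in the given $\theta$-interval and in the register cube $(-10,10)^{d-1}$, with $\|\psi\|_{C^2}\lesssim\lambda^{C_0}$. We realise its Hamiltonian flow in $(q,\tilde p_3)$ exactly, although an internal field cannot change $J$.

In the variables of $\psi$, set
$$Z=\partial_\theta+\partial_{\tilde p_3}\psi\,\partial_q-\partial_q\psi\,\partial_{\tilde p_3},\qquad p_3=\tilde p_3+\frac\varepsilon\sigma\psi,\qquad\mu=\frac{\partial p_3}{\partial\tilde p_3}=1+O(1/\lambda).$$
The field $Z/\mu$ preserves the volume with density $\mu$, which is a constant multiple of $d\theta\,dJ\,dp$. Also $ZJ=\sigma+\varepsilon\partial_{\tilde p_3}\psi=\sigma\mu$. Written in the coordinates $(\theta,J,p)$, the field
$$m(Z/\mu-\sigma\partial_J)$$
is therefore an internal field. It equals $m\partial_\theta$ outside the support of $\psi$, and we use it in place of $m\partial_\theta$. Together with the shear of the cloud it gives $mZ/\mu$, which has the orbits of $Z$. Its $C^1$-norm is $O(\lambda^C)$ and its $C^2$-norm is $O(\lambda^C(1+\|\psi\|_{C^3}))$.

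A Hamiltonian field in a plane $(p_3,p_i)$ can simply be added to $\partial_\theta$. In particular, we can apply any diagonal volume-preserving map whose entries are bounded powers of $N$, provided the register lies in $[-2,2]^{d-1}$ before and after. The Hamiltonians needed have size $O(\log N)$.

**(M) Moving the centre.** Let $W(\theta,p_3)$ be supported in the given $\theta$-interval, with derivatives of size $O(D)$. Put
$$V=mW-e_1\int_{\zeta_1^0}^{\zeta_1}\operatorname{div}_\zeta(mW)\,d\zeta_1,$$
where $\zeta_1^0$ corresponds to $q=0$. This is divergence-free. Since $|\zeta_1-\zeta_1^0|\lesssim\delta\varepsilon|q|$, we have $V=mW+O(\varepsilon D|q|)$. We impose this motor on $[-2,2]^{d-1}$ and extend by Lemma 2.1.

As $\dot\theta=m$, we can make the centre follow a prescribed path of size $O(D)$. We can also displace it by $p_3$ times a prescribed vector of size $O(D)$. In both cases the error is $O(\varepsilon D|q|)$ and the register is unchanged.

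**(S) Sensing an offset.** Let $l$ be one of the linear forms $y_2,\dots,y_d,\ y_1-y_3$. Let $|G|\le N^{-2}$, and suppose that $|\xi_a-\xi_b|\le E\lesssim\lambda$. We claim that pair $a$ can perform
$$p_3\mapsto p_3+G\big[l(\xi_a-\xi_b)+O(\mathrm{err})\big],\qquad\mathrm{err}=E/\lambda+R+\varepsilon D\sup|q|.\tag{2.7}$$
Its other register coordinates change by $O(|G|(E+R)/\varepsilon)$. The difference $\xi_a-\xi_b$ changes by $O(\mathrm{err})$, and no other register is affected.

Choose $\nu\in\{e_1,(e_1+e_3)/\sqrt2\}$ with $l(\nu)=0$. There is a cubic form $Q$, invariant under translation along $\nu$, with
$$\partial_2(\partial_1+\partial_2)Q=l.$$
Indeed, both factors are nonzero directional derivatives on $\nu^\perp$, and these are surjective on homogeneous polynomials. Add to $v^{\rm far}$ the *signal*
$$AD\,\tilde v(y/D),\qquad\tilde v=y\times\nabla(\chi Q).$$
Here $\chi\ge0$ is a bump function on a small ball around $t_0\nu$. Each sensing operation has its own $t_0\in(\frac1{20},\frac1{10})$. The signal is orthogonal to $y$, so it belongs to $\mathcal K$ without being extended to $-y$.

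By (M), send pair $a$ along a closed path in $\operatorname{span}(e_1,e_3)$ that crosses this signal once along $\bar c_b+\mathbb R\nu$. Apart from this crossing, the path keeps distance $\gtrsim D$ from the other pairs and from all signals and reflected signals centred at them. This is possible because only finitely many small disjoint discs must be avoided. In particular, pair $b$ feels nothing.

Let $\xi$ be the deviation of $c_a-c_b$ from its nominal value $Dt\nu$. The field $\tilde v$ vanishes to second order on $\mathbb R\nu$, and $\zeta=e_1+e_2+O(\delta)$. Taylor expansion gives
$$\dot p_3=\frac{2A}{\delta D}\Big[\nu_1t\chi(t\nu)\,l(\xi)+O\big(|\xi|^2/D+\delta|\xi|+R\big)\Big].$$
The signal changes the other coordinates among $(\theta,J,p)$ at rate $O(|A|(|\xi|+R)/(\delta D))$. Choose $A$ to be the appropriate constant multiple of $G\delta D$. Then the effect of the signal on the centre, including that through the clock, is $O(1/N)$. So $\xi$ varies by $O(\mathrm{err})$, and the claim follows.

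**Step 3:** *Contracting the register of pair $0$.* Let $n=\lfloor\lambda\rfloor$, and let $\Lambda=n^j$ be the first power of $n$ that exceeds $N^2$. Then $j\le2/\kappa+2$. The $j$-th iterate of the map in Lemma 2.2 is affine, with linear part $\operatorname{diag}(\Lambda,1/\Lambda)$, on at least $(n/2)^j$ strips $I\times[-1,1]$ with $|I|=2/\Lambda$.

Let $\mathcal G$ be the union of the middle halves of these intervals. With probability at least $(2^{-j}/100)^{k+1}$, every pair starts with $q\in\mathcal G$. We assume this.

Say that a pair has *size* $\eta\le1$ if
$$|p|_\infty\le(\tfrac1{10}+o(1))\eta,\qquad\operatorname{dist}(q/\eta,\mathcal G)=o(1/\Lambda).$$
Initially all pairs have size $1$. For pair $a$ of size $\eta$ write $u_a=p_3/\eta$ and $x_a=\xi_a\cdot e_2/\lambda$. As long as $|u_a|\le\frac12$, the following operations are available, with errors $O(1/\lambda)$ and any fixed coefficient $\beta$:
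$$x_a\mapsto x_a+\beta u_a,\qquad u_a\mapsto u_a+\beta(x_a-x_b).\tag{2.8}$$

For the first, apply $(q,p_3)\mapsto(\eta q,p_3/\eta)$, then (M), and then the inverse map.

For the second, begin by compressing $p_3$ by the factor $\Lambda$. If $\eta>1/\Lambda$, use $j$ iterations of Lemma 2.2, rescaled to $[-\eta,\eta]^2$. The rescaled Hamiltonian $\eta^2\psi(\theta,q/\eta,p_3/\eta)$, cut off in $p_4,\dots,p_d$, has $C^2$-norm $O(\lambda^{C_0})$ and $C^3$-norm $O(\lambda^{C_0}\Lambda)$. If $\eta\le1/\Lambda$, use the linear map $\operatorname{diag}(\Lambda,1/\Lambda)$ instead.

Now apply (S) with $l=y_2$ and $G=\beta\eta/(\Lambda\lambda)$. The other register coordinates change by $O(\eta/(\Lambda\varepsilon))=o(\eta)$. So the register stays in the same affine piece. Undoing the compression gives the second operation in (2.8), and $q/\eta$ has changed by $o(1/\Lambda)$.

Suppose that pair $0$ has size $\eta$, that pair $a$ has not yet been used, and that both offsets are $O(1)$. Write $u,\tilde u$ for the current values of $u_0,u_a$. Perform the following operations in order. All values are up to $O(1/\lambda)$.

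| Operation | $u_0$ | $x_0$ | $u_a$ | $x_a$ |
|---|---|---|---|---|
| add $u_0$ to $x_0$, and $-u_a$ to $x_a$ | $u$ | $u$ | $\tilde u$ | $-\tilde u$ |
| add $x_0-x_a$ to $u_a$ | $u$ | $u$ | $2\tilde u+u$ | $-\tilde u$ |
| add $-u_0$ to $x_0$, and $u_a/2$ to $x_a$ | $u$ | $0$ | $2\tilde u+u$ | $u/2$ |
| add $2(x_0-x_a)$ to $u_0$ | $0$ | $0$ | $2\tilde u+u$ | $u/2$ |

The value $u$ is now stored in the position of pair $a$. Pair $0$ has $\xi_0=O(1)$ and $p_3=O(\eta/\lambda)$.

Put $\vartheta=\lambda^{-1/(2d-2)}$. Multiply $q,p_4,\dots,p_d$ by $\vartheta$ and $p_3$ by $\vartheta^{2-d}$. This preserves volume and gives $p_3=O(\vartheta\eta\lambda^{-1/2})$. So pair $0$ now has size $\vartheta\eta$. After using $a=1,\dots,k$, it has size $\vartheta^k$, and all offsets are $O(\lambda)$.

**Step 4:** *Locating pair $k$.* Suppose that the register of pair $0$ is bounded by $\eta\le N^{-3}$, and that $|\xi_0-\xi_k|\le E$ with $\lambda R\le E\lesssim\lambda$. Apply (S) with $G=\eta\lambda/E$. Afterwards
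$$p_3/G=l(\xi_0-\xi_k)+O(E/\lambda),$$
and the register is bounded by $\eta\lambda^2/\varepsilon$.

The $d$ forms in (S) are a basis. Let $l^*$ be the dual vector corresponding to $l$. Magnify $p_3$ to order one by (R), displace the centre by $-(p_3/G)l^*$ using (M), and undo the magnification. Here $p_3$ denotes the value before magnification. Doing this for all $d$ forms reduces $|\xi_0-\xi_k|$ to $O(E/\lambda)$, and hence below $E/\sqrt\lambda$.

After at most $2/\kappa+1$ such rounds, $|\xi_0-\xi_k|\le\lambda R$. The register has grown by at most a factor $N^C$, with $C$ independent of $k$. We fix $k$ so large that the register is bounded throughout by
$$\eta_*=\min\{N^{-3},\ e^{-4\Sigma}r_*w^{-2}\}.$$
This is possible because $\eta_*\ge N^{-C}$. We then fix $\Theta$ large enough for all the operations.

**Step 5:** *Contracting pair $0$.* Let $\chi$ be a product cutoff, equal to one on $[-1,1]^d$ and supported in $(-2,2)^d$. Define
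$$v^{\rm sq}=\partial_2\psi\,e_1-\partial_1\psi\,e_2,\qquad\psi=-\tfrac14(\Sigma+\sigma\delta)\,y_2^2\,\chi(y/\ell-4e_3),$$
and extend it evenly. For $|y_1|\le\ell$ this field is parallel to $e_1$. Being even, it does not change $c_0-c_k$.

Use (M) to reach $c_0-c_k=8\ell e_3+O(\lambda R)$. The path lies in $\operatorname{span}(e_1,e_3)$, avoids all signals, and ends by descending the $e_3$-axis.

Next displace pair $0$ by $-4\ell e_3$ during $\Theta\le\theta\le\Theta+\varepsilon\delta^2$. The motor has the form $m\gamma(\theta)e_3$. It is exactly divergence-free, and we extend it as in (M). During this short time $v^{\rm sq}$ changes $q$ by $O(\Sigma\delta)$ and does not affect $\theta$ or $p$. So the displacement is as prescribed. All motors are now off.

Including the shear of the cloud, the external contribution to $\dot z$ is now $-\Sigma z_2e_1$ for pair $0$ and $(\Sigma+2\sigma\delta)z_2e_1$ for pair $k$. Pair $k$ leaves $\mathcal B_k$ towards larger $J$ and meets no other box. Over unit time its separation stays $O(\Sigma R)\ll\ell$, so the two pairs remain in the region where $v^{\rm sq}$ is linear. Pair $0$ leaves $\mathcal B_0$ towards smaller $J$.

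Let $\varphi$ be the polar angle of $(z_1,z_2)$. On $\mathcal F$ we use the internal field $\nabla(z_3\Omega)\times z$, with $\Omega$ defined as follows. Start with a function $\Omega(\varphi)$ such that

- $\Omega=1-\Sigma\sin^2\varphi$ for $\varphi\le\pi/3$;
- $\Omega=\lambda$ for $\varphi\ge\pi/3+1/\lambda$;
- $\Omega\ge1-\Sigma\sin^2\varphi$ and $\Omega'\ge-2\Sigma$ everywhere.

For $|z|\le2r_*$, add a nondecreasing function of $\varphi$ that rises from $0$ to $w-\lambda$ on $[1.3,1.4]$. Cut off this addition at $|z|=3r_*$. Finally multiply by a product cutoff that equals one on the first set below and is supported in the second:
$$\{0.7\le\varphi\le2.9,\ |z|\ge r_*/2,\ J\le-5,\ |z_\perp|\le\lambda\tau|z|\},$$
$$\{0.6<\varphi<3,\ |z|>r_*/4,\ J<-4,\ |z_\perp|<2\lambda\tau|z|\}.$$

Along the trajectory of pair $0$, once it has left $\mathcal B_0$,
$$\dot\varphi=\Omega+\Sigma\sin^2\varphi,\qquad\frac d{dt}|z|^2=-2\Sigma z_1z_2,\qquad\dot z_3=-z_3\partial_\varphi\Omega,\qquad\dot z_i=0\ \ (i\ge4).$$
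Over unit time, $|z_\perp|$ grows by at most $e^{2\Sigma}$. By the choice of $\eta_*$, it stays below $r_*w^{-2}$.

The level $J=-5$ is reached in time $O(\delta/\Sigma)$, with $\varphi=\pi/4+O(\delta)$. After that, $\dot\varphi=1$ until $\varphi=\pi/3$. During this time $\log|z|$ decreases by
$$\Sigma\int_{\pi/4}^{\pi/3}\sin\varphi\cos\varphi\,d\varphi+o(1)=\Sigma/8+o(1).$$
Hence $|z|=r_*(1+o(1))$. The remaining rotation takes time $O(1/\lambda)$, so this estimate persists. Let $t_*$ be the time at which $\varphi=3/2$.

**Step 6:** *Conclusion.* Let $\varphi_*$ be uniform on $[2,2.5]$ and independent of the other parameters. Rotate the objects of Proposition 2.3 by $\varphi_*$ in the $(1,2)$-plane, and let $e_*$ be the image of $e_1$. Add the trap and the motor $V(z/r_*)$ to $v$. On $r_*B_{1/4}(e_*)$ replace the function $z_3\Omega$ by $r_*H(z/r_*)$, interpolating by a cutoff supported in $r_*B_{1/3}(e_*)$.

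These changes do not affect the dynamics up to $t_*$. In particular, pair $0$ crosses the scale of the trap at angles below $1.1$, outside its support. Along the subsequent path up to $\varphi=\varphi_*$, both interpolated functions equal $wz_3$. This angle is therefore reached within time $1/w$, at a configuration that does not depend on the randomness in Proposition 2.3.

At time $t_*$, the point $c_0$ and the other $N-2$ particles have mutual distances between $1/N$ and $O(D)$. For any one of their differences $y$,
$$\mathbb P\big(\operatorname{dist}(y,\mathbb Re_*)\le N^{-4}\big)\lesssim N^{-3}.$$
So the separation hypothesis of Proposition 2.3 holds with probability $1-O(1/N)$. Outside $B_{10r_*}$, the field $v^0=v-v^{\rm tr}$ satisfies
$$|v^0|+|\nabla v^0|+|y||\nabla^2v^0|\lesssim\lambda^C(R^{-1}+\Lambda)\ll P/N.$$
The proposition applies, with origin at $c_0$. This proves the dynamical assertion, with $c_1=\frac12(2^{-2/\kappa-2}/100)^{k+1}$.

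It remains to check (1.3). The support condition is clear, and every piece of $v$ belongs to $\mathcal K$. After multiplication by $N/\tau$, the pieces have the following norms.

| Piece | Bound for $\Vert\cdot\Vert_\alpha$ |
|---|---|
| the shear (2.6) | $\lambda^{-2d}D^{\alpha+1}=\lambda^{2(\alpha+1-d)}$ |
| the signals | $\lambda^C/N$ |
| $v^{\rm sq}$, the boxes, and the part of $\Omega$ not involving $w$ | $\lambda^CN\ell^\alpha\le\lambda^CN^{1-2\alpha/d}$ |
| the trap and the additions at scale $r_*$ | $P^{-1}$ |

All of these tend to zero, since $d/2<\alpha<d-1$.

Only the signals and the internal fields contribute to the odd part. The signals have $L^2$-norm $O(\lambda^C/N)$. The internal fields contribute a function bounded by $\lambda^CNr$ on a ball of radius $O(R)$, which has $L^2$-norm $O(\lambda^Cr)$. ∎

## 3 Proof of the probabilistic results

### 3.1 Preliminary probabilistic estimates

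**Lemma 3.1.** *There is $c_2>0$, independent of $K^\flat$, such that for large $N$ an i.i.d. configuration is admissible with probability at least $c_2$.*

**Proof.** For (A1) we use the classical Poisson approximation for short distances, see [SB78]. Count the unordered couples whose difference lies in each set $S_a\cup(-S_a)$, and those whose difference lies in the rest of $\Xi$. The density of $X_1^0-X_2^0$ is continuous and equals $\|\rho^0\|_{L^2}^2$ at zero. So all the means are bounded, and the first $k+1$ are bounded below.

In the joint factorial moments, disjoint couples give the products of the means, up to $o(1)$. A connected family of couples on $n\ge3$ particles contributes $O(N^nN^{-2(n-1)})=O(1/N)$. Along any subsequence on which the means converge, the counts therefore converge to independent Poisson variables. Hence (A1) has probability bounded below, independently of $K^\flat$.

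Condition (A2) fails with probability $O(N^3(\lambda\ell)^{2d})=O(\lambda^C/N)$. The expected number of two disjoint couples with differences in $\Xi$ and projected centres within $\sqrt\tau$ is $O(\tau^{(d-1)/2})$. This handles (A3).

For (A4), fix the labels of the $k+1$ pairs and a further label $j$. Define a reference system by deleting particle $j$ and keeping only $v^{\rm far}$ and the interaction within each pair. Let $c_a^{\rm ref}$ be its centres, and let $\Phi_t$ be the flow of the field that it generates through $v^{\rm far}$. Both are independent of $X_j^0$.

Assume (A1)–(A3), and compare the two systems until (A4) is first violated. Let $\Delta$ be the largest difference between corresponding cloud positions or centres. Let $\Delta'$ be the largest difference between the coordinates $(\theta,J,p)$ of corresponding pairs. By Step 1 of Proposition 2.4 and the $C^2$-bound on $v^{\rm far}$,
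$$\dot\Delta\lesssim\tau\Delta+D\Delta'+\Sigma\ell+\frac1N,\qquad\dot\Delta'\lesssim\Delta'+\frac\tau\delta\Big(\Delta+\frac1N\Big).$$
Since $D\tau/\delta\le1$, Gronwall's inequality gives $\Delta+D\Delta'\lesssim\Sigma\ell$. It follows that $|X_j(t)-\Phi_t(X_j^0)|\lesssim\Sigma\ell$ as well.

If particle $j$ causes the first violation, then $X_j^0$ lies within $O(\lambda\ell)$ of one of the curves
$$t\mapsto\Phi_t^{-1}(c_a^{\rm ref}(t)),\qquad0\le t\le3.$$
These have length $O(D)$. Conditionally on the other particles, this event has probability $O(D(\lambda\ell)^{d-1})$.

There are at most $N^{2k+2}$ choices of labels for the pairs. For each choice, their separations lie in $S_0,\dots,S_k$ with probability $O(N^{-2k-2})$. Summing also over $j$, the probability that (A1)–(A3) hold and (A4) fails is
$$O\big(ND(\lambda\ell)^{d-1}\big)=O\big(\lambda^CN^{-1+2/d}\big).$$
This tends to zero because $d\ge3$. ∎

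### 3.2 Proof of Theorems 1.1 and 1.2

**Proof of Theorem 1.1.** Choose the random field of Proposition 2.4 independently of the initial data. By Lemma 3.1, the conclusion of that proposition holds with joint probability at least $c_1c_2$. By Fubini's theorem, some fixed value of the parameters gives probability at least $c_1c_2$ over the initial data. In the original time variable, the interval $[\tau(\Theta+5),\tau P^2]$ contains $[N^{-\kappa},N]$. Take $c_0=c_1c_2/2$. ∎

**Proof of Theorem 1.2.** Fix $\epsilon>0$ and put $K^{(0)}=0$. Given $K^{(n-1)}\in\mathcal K$, apply Theorem 1.1 with $K^\flat=K^{(n-1)}$. Choose $N_n$ so large that its conclusion holds and the sum of the norms in (1.3) is at most $2^{-n}\epsilon$. Set $K^{(n)}=K^{(n-1)}+K^\sharp_{N_n}$, and let $L_n$ be its Lipschitz constant.

Choose $M_n\ge n+N_n+\operatorname{diam}\operatorname{supp}\rho^0$ so large that $N_n$ i.i.d. points have minimal distance at least $1/M_n$ with probability at least $1-c_0$. We require that, for all $j>n$,
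$$N_j^{-1/d}<M_n^{-1}e^{-L_nM_n},\qquad N_j^\kappa>M_ne^{L_nM_n}.\tag{3.1}$$

The sum $K=\sum_nK^\sharp_{N_n}$ is locally finite away from zero and converges in $L^1_{\rm loc}(\mathbb R^d)$. It satisfies $(C_\alpha)$ with $C_K\le\epsilon$, it satisfies (NA), and $K^{\rm odd}\in L^2$.

Consider any number of particles whose initial mutual distances lie in $[1/M_n,M_n]$, and evolve them with $K^{(n)}$. Since $K^{(n)}(0)=0$, all particles follow the same $L_n$-Lipschitz field $K^{(n)}*\rho_N$. Up to time $M_n$, their distances therefore change by at most a factor $e^{L_nM_n}$. By (1.3) and (3.1), all later summands of $K$ vanish at these distances. The solution thus also solves (1.1) with kernel $K$ on $[0,M_n]$.

Every configuration of distinct points is covered for all large $n$. This gives global existence without collisions. Uniqueness follows from the smoothness of $K$ away from zero.

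For $N=N_n$, the solutions for $K$ and $K^{(n)}$ agree on $[0,N_n]$ with probability at least $1-c_0$. Theorem 1.1 now gives the second assertion. ∎
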